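# The centres of the Hecke algebras of type $G(\ell,p,n)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines the centres of the Hecke algebras of type $G(\ell,p,n)$. Over any commutative ring, we show that the centre and the cocentre are free, with bases indexed by the conjugacy classes of $G(\ell,p,n)$. This extends theorems of Geck–Pfeiffer, Geck–Rouquier and Hu–Shi, and proves a conjecture of Chavli and Pfeiffer for these algebras.

When $q-1$ is invertible, we show that the centre is generated by $\gcd(p,n)$ explicit elements as a module over the symmetric polynomials in the Jucys–Murphy elements of degree divisible by $p$. This is the analogue of the centre conjecture for $G(\ell,p,n)$. One step of the proof uses a shift automorphism, as in the Clifford theory of Hu, Mathas and Rostam.

## 1. Introduction

Ariki and Koike [AK], Ariki [A], and Broué and Malle [BM] attached a Hecke algebra to each group $G(\ell,p,n)$ in the infinite series of complex reflection groups. These algebras deform group algebras, whose centres have bases of class sums. Taking centres does not commute with specialisation in general, so two questions arise. Can the dimension of the centre jump when the Hecke algebra is not semisimple? Which elements generate the centre?

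For finite Coxeter groups, Geck and Pfeiffer [GP] and Geck and Rouquier [GR] answered the first question by deforming the class sums. Chavli and Pfeiffer [CP] conjectured that this construction gives an integral basis of the centre for every complex reflection group. Hu and Shi [HS] proved this for $G(\ell,1,n)$.

For $G(\ell,1,n)$, the *centre conjecture* says that the centre consists of the symmetric polynomials in the Jucys–Murphy elements. Dipper and James [DJ] posed it for symmetric groups, where Francis and Graham [FG] proved it. Brundan [B] settled the degenerate version. The cyclotomic conjecture is the subject of recent work of Hu, Mathas, Shi and Webster [HMSW], which involves the cohomology of quiver varieties.

When $\gcd(p,n)>1$, conjugacy classes split and symmetric polynomials cannot give the whole centre. Hu and Wang [HW] gave a basis of the centre when the algebra is semisimple. As far as we know, for $p>1$ the first question has remained open in general, and the second has remained open even in type $D_n$.

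Let $\mathcal H_{p,n}$ be the Hecke algebra of type $G(\ell,p,n)$ with Hecke parameter $q$ and invertible cyclotomic parameters (Definition 2.2). Let $X_1,\dots,X_n$ be the Jucys–Murphy elements of the Ariki–Koike algebra that contains it. Write $\Lambda^{(p)}$ for the span of the homogeneous symmetric polynomials in the $X_i$ whose degree is divisible by $p$, and $\phi$ for Euler's function.

**Main Theorem.** *Let the ground ring be any commutative ring.*

*a) The centre and the cocentre of $\mathcal H_{p,n}$ are free, with bases indexed by the conjugacy classes of $G(\ell,p,n)$. These bases are compatible with every base change.*

*b) For $m\mid\gcd(p,n)$, let $\omega_m$ be the basis element of the centre indexed by the class of the permutation $(1,\dots,m)(m+1,\dots,2m)\cdots$. If $q-1$ is invertible, then*
$$Z(\mathcal H_{p,n})=\sum_{m\mid\gcd(p,n)}\ \sum_{0\le j<\phi(m)}\Lambda^{(p)}\,X_1^{j}\,\omega_m\,X_1^{-j}.$$

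Neither part needs $p$ to be invertible. For instance, the centre of the Iwahori–Hecke algebra of type $D_n$ is generated by even symmetric polynomials and at most one further element, over every field and for every $q\neq1$.

We claim no novelty for $p=1$, although our proof does not use [HS] or [HMSW]. When $n=2$ and $p$ is even, the generic Hecke algebra has an additional parameter, which we do not consider.

One step of our proof parallels work of Hu, Mathas and Rostam [HMR]. To prove that $\mathcal H_{p,n}$ is skew cellular, they choose a basis that the cyclic symmetry permutes by shifting tableaux. They then decompose each orbit using the characters of the cyclic group. We apply this idea to traces in Section 4. Before that, we find a basis of the cocentre that is permuted by conjugation with $X_1$. The Fourier transforms of the dual basis are twisted traces on the Ariki–Koike algebra. Shifting tableaux expresses the relevant twisted traces in terms of ordinary traces of type $G(\ell/m,1,n/m)$ with parameter $q^m$.

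The centre conjecture for this smaller algebra would not finish the proof, because it fails when $q^m=1$, as happens in type $D$ at $q=-1$. We therefore prove a sharper statement, Theorem 3.7, which holds for all values of the parameter.

Section 2 constructs the basis of the cocentre and proves part (a). Section 3 studies the pairing between symmetric polynomials and the cocentre. Section 4 uses shifted tableaux to classify twisted traces. Section 5 proves part (b) and gives some applications. An index of notation precedes the references.

## 2. Twisted traces and the cocentre

This section proves a spanning theorem for twisted traces and deduces part (a) of the Main Theorem.

### 2.1. Hecke algebras

Fix positive integers $\ell,p,n$ with $p\mid\ell$. Let $R$ be a commutative ring and let $v\in R^\times$. Put $q=v^2$ and $z=v-v^{-1}$. Nothing is lost by using $v$, since adjoining a square root of $q$ is a faithfully flat extension.

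The affine Hecke algebra $H_n$ is generated by commuting units $X_1,\dots,X_n$ and by $T_1,\dots,T_{n-1}$, subject to the braid relations and
$$T_i^2=zT_i+1,\qquad T_iX_iT_i=X_{i+1},\qquad T_iX_j=X_jT_i\quad(j\ne i,i+1).$$
The elements $X_1^{c_1}\cdots X_n^{c_n}T_w$, for $c_i\in\mathbb Z$ and $w\in\mathfrak S_n$, form a basis. Those with all $c_i\geq0$ span a subalgebra $H_n^+$. Symmetric polynomials in the $X_i$ are central, and
$$T_jX_j^c=X_{j+1}^cT_j-z\sum_{b=1}^cX_j^{c-b}X_{j+1}^b\qquad(c\ge0).\tag{2.1}$$
We grade $H_n$ by $\deg X_i=1$ and $\deg T_i=0$.

**Definition 2.2** ([AK, A]; see also [RR])**.** Let $f\in R[x^p]$ be monic of degree $\ell$ in $x$, with $f(0)\in R^\times$. The **Ariki–Koike algebra** is the $\mathbb Z/p\mathbb Z$-graded algebra $\mathcal H_n=H_n/(f(X_1))$. The **Hecke algebra of type $G(\ell,p,n)$** is its degree zero component $\mathcal H_{p,n}$.

If $R$ is a domain containing a primitive $p$th root of unity $\varepsilon$, then $\mathcal H_{p,n}$ is the fixed point subalgebra of the automorphism $\sigma(a)=\varepsilon^{\deg a}a$.

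Let $\mathcal R$ be the **generic ring**. It is the polynomial ring over $\mathbb Z$ in $v$ and the $\ell/p$ lower coefficients of $f$, with $v$ and $f(0)$ inverted.

**Theorem 2.3** ([AK, BrM, MM])**.** *The algebra $\mathcal H_n$ has basis $X_1^{c_1}\cdots X_n^{c_n}T_w$, for $0\le c_i<\ell$ and $w\in\mathfrak S_n$. The coefficient of $1$ in this basis is a symmetrising form $\tau$.*

Since $\tau$ vanishes in non-zero degrees, it restricts to a symmetrising form on $\mathcal H_{p,n}$.

### 2.2. A spanning theorem

In this subsection only, $f(0)$ need not be invertible. Let $A_n=H_n^+/(f(X_1))$. For $j\le n$ we also write $A_j$ for its image in $A_n$.

**Definition 2.4.** Let $M$ be an $R$-module with an automorphism $\theta$ such that $\theta^p=1$. A **twisted trace** is a linear map $\operatorname{tr}:A_n\to M$ such that
$$\operatorname{tr}(ab)=\theta^{\deg a}\operatorname{tr}(ba)$$
for all homogeneous $a,b$. If $M=R$ and $\theta$ is multiplication by $\zeta$, we call it a **$\zeta$-trace**.

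When $f(0)$ is invertible, $A_n$ maps onto $\mathcal H_n$. We use the same terms for maps on $\mathcal H_n$.

**Definition 2.5.** A **cycle** is a pair $(k,c)$ with **length** $k\ge1$ and **colour** $0\le c<\ell$. Its **weight** is $k\ell-c$. A **word** is a sequence $\mu=((k_1,c_1),\dots,(k_s,c_s))$ of cycles. Its **size** is the sum of the lengths, and $\operatorname{wt}\mu$ is the sum of the weights. It is **sorted** if the weights weakly increase.

Each positive integer is the weight of exactly one cycle. Given a word $\mu$, put $n_i=k_1+\dots+k_{i-1}$ and
$$u_\mu=\prod_{i=1}^sX_{n_i+1}^{c_i}\,T_{n_i+1}T_{n_i+2}\cdots T_{n_i+k_i-1}.$$
These $s$ factors commute. Let $I(\mu)$ be the set of $j$ such that $T_j$ occurs in $u_\mu$, and let $x^\mu=\prod_ix_{n_i+1}^{c_i}$.

For $0\le j<n$ and $c\ge0$, define an $A_j$-bimodule
$$B_j^c=A_jT_jA_j+\sum_{0\le b<c}A_jX_{j+1}^b,$$
where the first summand is omitted when $j=0$.

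**Lemma 2.6.**

*a) If $1\le j<n$, then $T_j^{\pm1}(X_j^c+B_{j-1}^c)T_j^{\mp1}\subseteq X_{j+1}^c+B_j^c$.*

*b) If $0\le j<n$, then $A_{j+1}=B_j^\ell$.*

*Proof.* Since $T_j=T_j^{-1}+z$, equation (2.1) gives $X_{j+1}^bT_j^{-1}\in B_j^b$ for $b\geq1$. Multiplying (2.1) on the right by $T_j^{-1}$ now gives $T_jX_j^cT_j^{-1}\in X_{j+1}^c+B_j^c$. Moreover, $T_j$ commutes with $A_{j-1}$, and $T_jT_{j-1}T_j^{-1}=T_{j-1}^{-1}T_jT_{j-1}$. This proves (a) for the upper signs. For the lower signs, apply the anti-automorphism that fixes the generators.

The basis of $H_{j+1}^+$ and (2.1) show that $A_{j+1}=\bigcup_cB_j^c$. If $c\ge\ell$, then $0\in X_1^c+B_0^c$, so $0\in X_{j+1}^c+B_j^c$ by (a). Hence $B_j^{c+1}=B_j^c$ for $c\ge\ell$, proving (b). ∎

The next proof begins with the usual reduction for Markov traces [J]. It then uses conjugates of the $X_i$ like those of Lambropoulou [La] to exchange two cycles.

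**Theorem 2.7.** *The image of a twisted trace on $A_n$ lies in the $R[\theta]$-span of the elements $\operatorname{tr}(u_\mu)$, where $\mu$ is sorted of size $n$.*

*Proof.* We use induction on $n$, the case $n=0$ being trivial. Let $U_e$ be the $R[\theta]$-span of the sets
$$\operatorname{tr}(A_{n-k}X_{n-k+1}^cT_{n-k+1}\cdots T_{n-1}),$$
where $(k,c)$ is a cycle of weight at least $e$ and $k\le n$. Then $U_e=0$ for $e>n\ell$. We claim that
$$\operatorname{tr}(B_{n-k}^c\,T_{n-k+1}\cdots T_{n-1})\subseteq U_{k\ell-c+1}\qquad(1\le k\le n,\ 0\le c\le\ell).\tag{2.8}$$
Put $j=n-k$. Only the summand $A_jT_jA_j$ needs attention. For homogeneous $a,a'\in A_j$, the trace of $aT_ja'T_{j+1}\cdots T_{n-1}$ agrees with that of $a'aT_j\cdots T_{n-1}$, up to a power of $\theta$. Since $a'a\in B_{j-1}^\ell$, downward induction on $k$ puts this trace in $U_{k\ell+1}$. This proves (2.8). Taking $k=1$ and $c=\ell$ gives $\operatorname{tr}(A_n)\subseteq U_1$.

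It remains to show that sorted words generate $U_e/U_{e+1}$. Let $(k',c')$ be the cycle of weight $e$, and put $j=n-k'$. The map
$$a\longmapsto\operatorname{tr}(aX_{j+1}^{c'}T_{j+1}\cdots T_{n-1})$$
is a twisted trace on $A_j$. By induction, $U_e/U_{e+1}$ is generated by the $\operatorname{tr}(u_\mu)$ for which $\mu$ is a sorted word followed by $(k',c')$.

Suppose that such a word $\mu$ is not sorted. Then its penultimate cycle $(k,c)$ has weight greater than $e$. We show that $\operatorname{tr}(u_\mu)\in U_{e+1}$. With $i=j-k$, write
$$u_\mu=a\,X_{i+1}^cT_{i+1}\cdots T_{j-1}\,X_{j+1}^{c'}T_{j+1}\cdots T_{n-1},\qquad a\in A_i.$$
Set
$$Y=T_j\cdots T_{i+1}X_{i+1}T_{i+1}^{-1}\cdots T_j^{-1},\qquad Y'=T_{i+k'}^{-1}\cdots T_{i+1}^{-1}X_{i+1}T_{i+1}\cdots T_{i+k'}.$$
Obtain $u'$ from $u_\mu$ by replacing $X_{j+1}^{c'}$ with $Y^{c'}$. Lemma 2.6(a) and (2.8) give $\operatorname{tr}(u_\mu-u')\in U_{e+1}$.

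Now consider the degree zero unit
$$\begin{aligned}D&=(T_j\cdots T_{i+1})(T_{j+1}\cdots T_{i+2})\cdots(T_{n-1}\cdots T_{i+k'})\\&=(T_j\cdots T_{n-1})(T_{j-1}\cdots T_{n-2})\cdots(T_{i+1}\cdots T_{i+k'}).\end{aligned}$$
The indices decrease within each bracket of the first line and increase within each bracket of the second. The first line gives $D^{-1}YD=X_{i+1}$, and the second gives $D^{-1}X_{i+1}D=Y'$. The braid relations give
$$D^{-1}T_{i+t}D=T_{i+k'+t}\quad(1\le t<k),\qquad D^{-1}T_{j+t}D=T_{i+t}\quad(1\le t<k').$$
Hence
$$D^{-1}u'D=a\,(Y')^c\,a'\,T_{n-k+1}\cdots T_{n-1}$$
for some $a'\in A_{n-k}$. By Lemma 2.6(a), $a(Y')^ca'\in B_{n-k}^{c+1}$. So (2.8) gives $\operatorname{tr}(u')\in U_{k\ell-c}\subseteq U_{e+1}$. ∎

### 2.3. A basis permuted by conjugation

From now on $f(0)$ is invertible. For a word $\mu$, put $g_\mu=\gcd(p,k_1,c_1,\dots,k_s,c_s)$.

**Lemma 2.9.** *If $\operatorname{tr}$ is a twisted trace on $\mathcal H_n$, then $\theta^{g_\mu}$ fixes $\operatorname{tr}(u_\mu)$.*

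*Proof.* If a homogeneous unit $y$ commutes with $u_\mu$, then
$$\operatorname{tr}(u_\mu)=\operatorname{tr}(y\cdot u_\mu y^{-1})=\theta^{\deg y}\operatorname{tr}(u_\mu).$$
Apply this to the $i$th factor of $u_\mu$, which has degree $c_i$, and to $X_{n_i+1}\cdots X_{n_i+k_i}$, which has degree $k_i$. ∎

Specialise for a moment to $v=1$ and $f=x^\ell-1$. The sorted words of size $n$ then index the conjugacy classes of $G(\ell,1,n)$. The centraliser of $u_\mu$ is generated by the elements $y$ just used, together with permutation matrices that exchange equal cycles. Its image in $\mathbb Z/p\mathbb Z$ therefore has index $g_\mu$.

It follows that the conjugacy classes $O$ of $G(\ell,p,n)$ are indexed by the pairs $(\mu,j)$, where $\mu$ is sorted of size $n$, $p\mid\sum_ic_i$ and $0\le j<g_\mu$. For arbitrary parameters, put $u_O=X_1^{-j}u_\mu X_1^j$.

Let $\mathcal C=\mathcal H_{p,n}/[\mathcal H_{p,n},\mathcal H_{p,n}]$ be the cocentre. Let $\theta$ act on it by $h\mapsto X_1hX_1^{-1}$.

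**Theorem 2.10.** *The images of the elements $u_O$ form an $R$-basis of $\mathcal C$. This basis is permuted by $\theta$, and the orbit of $u_\mu$ has size $g_\mu$.*

*Proof.* Define $\operatorname{tr}:\mathcal H_n\to\mathcal C$ by projecting to degree zero. If $a$ and $b$ have degrees $j$ and $-j$, then in $\mathcal C$
$$ab=(aX_1^{-j})(X_1^jb)=X_1^jbaX_1^{-j}.$$
So $\operatorname{tr}$ is a twisted trace. By Theorem 2.7 and Lemma 2.9, the $u_O$ span $\mathcal C$ and are permuted by $\theta$.

Suppose that $R=\mathcal R$. By Tits' deformation theorem, $\mathcal H_{p,n}$ becomes the group algebra of $G(\ell,p,n)$ over an algebraic closure of the fraction field. The rank of $\mathcal C$ is therefore the number of classes, so the $u_O$ are a basis. Cocentres commute with base change, which gives the result for every $R$. ∎

Let $\{\varphi_O\}$ be the dual basis of $\mathcal C^*=\operatorname{Hom}_R(\mathcal C,R)$. The map $\omega\mapsto\tau(\omega\,\cdot)$ identifies $Z(\mathcal H_{p,n})$ with $\mathcal C^*$. This gives the next result, and with it part (a) of the Main Theorem.

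**Corollary 2.11.** *Let $\{b\}$ be any basis of $\mathcal H_{p,n}$, with $\tau$-dual basis $\{b^\vee\}$. The elements $\omega_O=\sum_b\varphi_O(b)\,b^\vee$ form an $R$-basis of $Z(\mathcal H_{p,n})$ that is compatible with base change.*

**Remark 2.12.** The basis $\{b\}$ can be chosen to contain the $u_O$. Indeed, order the basis of Theorem 2.3 by the length of $w$ and then by the exponent of $X_1$. By (2.1), the $u_O$ have distinct leading terms with unit coefficients. So Corollary 2.11 gives the integral class polynomials and central basis predicted in [CP].

## 3. Symmetric polynomials and the symmetrising form

This section studies the values $\tau(F(X)u_\mu)$, where $F$ lies in the ring $\Lambda=\bigoplus_d\Lambda_d$ of symmetric functions. We take the coefficients of $\Lambda$ in whichever ground ring is under discussion. As in [FG], the aim is to show that a matrix of leading terms is invertible.

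### 3.1. Seminormal forms

Let $K$ be an algebraic closure of the fraction field of $\mathcal R$. Index the components of an $\ell$-partition by the roots $Q\in K$ of $f$. The node in row $i$ and column $j$ of component $Q$ has **content** $Qq^{j-i}$. We identify a standard tableau $t$ with its sequence of contents $(t_1,\dots,t_n)$. Put
$$\alpha(y)=\frac z{1-y},\qquad\beta(y)=\frac{v-v^{-1}y}{1-y},\qquad\kappa(y)=\frac{(1-y)^2}{(1-qy)(1-q^{-1}y)}.$$
Then $\kappa(y)=\kappa(y^{-1})$ and $\beta(y)\beta(y^{-1})\kappa(y)=1$.

**Theorem 3.1** ([AK]; see also [HR])**.** *The algebra $K\otimes\mathcal H_n$ is semisimple. Its simple modules $V_\lambda$ are indexed by the $\ell$-partitions of $n$. The module $V_\lambda$ has a basis $\{e_t\mid t\in\operatorname{Std}(\lambda)\}$ such that*
$$X_ie_t=t_ie_t,\qquad T_ie_t=\alpha(t_i/t_{i+1})\,e_t+\beta(t_i/t_{i+1})\,e_{s_it},$$
*where $e_{s_it}=0$ if $s_it$ is not standard.*

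Write $\tau=\sum_\lambda w_\lambda\chi_\lambda$, where $\chi_\lambda$ is the character of $V_\lambda$ and $w_\lambda\in K^\times$. The next lemma is a version of Kerov's formula for the transition measure [K].

**Lemma 3.2.** *Let $(t_1,\dots,t_{i-1})\in\operatorname{Std}(\lambda)$ and put*
$$\Psi(x)=\frac{f(0)}{f(x)}\prod_{j<i}\kappa(t_j/x).$$
*Let $G(x)$ be a polynomial, or a polynomial divided by $1-t_{i-1}/x$. Then*
$$\sum_\gamma\frac{w_{\lambda+\gamma}}{w_\lambda}\,G(\gamma)=G(0)-\operatorname{CT}(G\Psi).$$
*Here $\gamma$ runs over the contents of the addable nodes of $\lambda$, and $\operatorname{CT}$ is the constant term of the expansion at $x=\infty$.*

*Proof.* Let $\delta$ run over the contents of the removable nodes of $\lambda$. The product telescopes to
$$\Psi(x)=\frac{\prod_\delta(1-x/\delta)}{\prod_\gamma(1-x/\gamma)}.$$
For $h\in K\otimes\mathcal H_{i-1}$, the definition of $\tau$ gives $\tau(hT_{i-1})=0$ and $\tau(hX_i^c)=0$ for $0<c<\ell$. Also, $\tau(h)$ is the same in ranks $i-1$ and $i$.

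Apply these facts to the idempotents of the standard $\lambda$-tableaux. They show that
$$\sum_\gamma\frac{w_{\lambda+\gamma}}{w_\lambda}\,\frac1{1-x/\gamma}$$
vanishes at every $\delta$, is $O(x^{-\ell})$ at infinity, and equals $1$ at $x=0$. There are $\ell$ more addable nodes than removable nodes, so this function is $\Psi$. Since $\Psi(t_{i-1})=0$, the lemma follows from the residue theorem for $G\Psi\,dx/x$. ∎

### 3.2. A constant term formula

For $F\in\Lambda$ and a word $\mu$ of size $n$, define
$$\langle F,\mu\rangle=z^{-|I(\mu)|}\tau(F(X)u_\mu)=\sum_\lambda w_\lambda\sum_{t\in\operatorname{Std}(\lambda)}\frac{F(t)\,t^\mu}{\prod_{i\in I(\mu)}(1-t_i/t_{i+1})}.\tag{3.3}$$
The second equality holds because the $T_i$ in $u_\mu$ are distinct, so only their diagonal terms contribute.

For a word $\nu$ of size $k$, put
$$\Delta_\nu=x^\nu\prod_{i\in I(\nu)}\frac1{1-x_i/x_{i+1}}\prod_{1\le i<j\le k}\kappa(x_i/x_j),$$
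$$\Phi_\nu(F)=\operatorname{CT}\left[\frac{F(x_1,\dots,x_k)\,\Delta_\nu}{(x_1\cdots x_k)^\ell}\right].$$
Constant terms are taken after expanding in the ratios $x_i/x_j$ with $i<j$, and expanding any factor $1/f(x_i)$ in $x_i^{-1}$. The functional $\Phi_\nu$ is defined over $\mathbb Z[q^{\pm1}]$. It vanishes on $\Lambda_d$ unless $d=\operatorname{wt}\nu$.

To **shorten** a cycle $(k,0)$ of a word is to replace it by $(k-1,0)$, or to delete it if $k=1$. Let $\mu^\flat$ be the word obtained from $\mu$ by shortening every cycle of colour $0$.

**Lemma 3.4.** *Let $F\in\Lambda_d$ have coefficients in $\mathcal R$. Then $\langle F,\mu\rangle\in\mathcal R$. If $d\le\operatorname{wt}\mu^\flat$, then*
$$\langle F,\mu\rangle=(-f(0))^{k}\,\Phi_{\mu^\flat}(F),$$
*where $k$ is the size of $\mu^\flat$.*

*Proof.* In (3.3), sum over $t_n$, then over $t_{n-1}$, and so on, using Lemma 3.2. At the step for $t_i$, both terms given by the lemma are polynomials in $t_1,\dots,t_{i-1}$, so the process can continue.

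The term $G(0)$ vanishes unless $i$ is the first index of a cycle of colour $0$. In that case it sets $x_i=0$. This removes $x_i$ from $F$, and replaces the factors $\kappa(x_i/x_j)$ and $(1-x_i/x_{i+1})^{-1}$ by $1$. Therefore
$$\langle F,\mu\rangle=\sum_S(-f(0))^{n-|S|}\operatorname{CT}\left[\frac{F\,\Delta_{\mu_S}}{f(x_1)\cdots f(x_{n-|S|})}\right].$$
Here $S$ runs over the sets of positions of cycles of colour $0$ in $\mu$, and $\mu_S$ is obtained by shortening those cycles.

Each term lies in $\mathcal R$, and vanishes unless $d\ge\operatorname{wt}\mu_S$. Only the largest $S$ has $\operatorname{wt}\mu_S\le\operatorname{wt}\mu^\flat$. For this $S$ and $d\le\operatorname{wt}\mu^\flat$, only the leading term $x_i^{-\ell}$ of each $1/f(x_i)$ can contribute. ∎

### 3.3. A trace on the affine Hecke algebra

In this subsection the ground ring is a field $\Bbbk$, and $d$ is fixed. Recall the standard embedding [Lu] of $H_n$ in $\Bbbk(x_1,\dots,x_n)\rtimes\mathfrak S_n$, given by
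$$X_i\mapsto x_i,\qquad T_i\mapsto\alpha(x_i/x_{i+1})+\beta(x_i/x_{i+1})\,s_i.$$
Write $h=\sum_wh_ww$ for $h\in H_n$. Define $\{h\}\in\Lambda_d^*$ by
$$\{h\}(F)=\operatorname{CT}\Big[F\,h_1\prod_{i<j}\kappa(x_i/x_j)\Big].$$
This is modelled on Opdam's formula for the trace of an affine Hecke algebra [O].

Put $\Pi=X_1\cdots X_n$. Then $\{\Pi^{-\ell}u_\nu\}=z^{|I(\nu)|}\Phi_\nu$ for every word $\nu$ of size $n$. Let $h\mapsto h'$ be the embedding $H_{n-1}\to H_n$ that raises all indices by one.

**Lemma 3.5.**

*a) We have $\{gh\}=\{hg\}$ for all $g,h\in H_n$.*

*b) If $h\in H_{n-1}$, then $\{h'\}=\{h\}$ and $\{T_1h'\}=z\{h\}$. If $c>0$, then $\{X_1^ch'\}=\{X_1^cT_1h'\}=0$.*

*Proof.* Part (a) is clear for $g=X_i^{\pm1}$, so let $g=T_i$. Write $s=s_i$ and $\beta=\beta(x_i/x_{i+1})$. Then
$$\{hT_i-T_ih\}(F)=\operatorname{CT}(E-{}^sE),\qquad\text{where }E=F\,h_s\,{}^s\beta\prod_{j<k}\kappa(x_j/x_k).$$

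Every $w\notin\{1,s\}$ moves some $k\notin\{i,i+1\}$. The operation $h\mapsto hX_k-X_{w(k)}h$ multiplies each coefficient $h_u$ by $x_{u(k)}-x_{w(k)}$. So it kills $h_w$, and multiplies both $h_1$ and $h_s$ by $x_k-x_{w(k)}$.

Applying all of these operations gives $P(h_1+h_ss)\in H_n$, where $P$ is a product of factors $x_j-x_k$ with $\{j,k\}\ne\{i,i+1\}$. The basis $T_w$ is triangular with respect to the group elements. Hence $Ph_s$ is a Laurent polynomial times $\beta$.

Since $\beta\,{}^s\beta\,\kappa(x_i/x_{i+1})=1$, the denominator of $E$ has no factor involving both $x_i$ and $x_{i+1}$. The expansion of such a function commutes with $s$, so $\operatorname{CT}(E)=\operatorname{CT}({}^sE)$. This proves (a).

For (b), note that $(T_1h')_1=\alpha(x_1/x_2)h'_1$, and that $h'_1$ does not involve $x_1$. All of the expansions involve only non-negative powers of $x_1$, so we may set $x_1=0$. ∎

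### 3.4. The leading terms form a basis

**Proposition 3.6.** *The functionals $\Phi_\nu$, for $\nu$ sorted of weight $d$, form a basis of $\Lambda_d^*$ over $\mathbb Z[v^{\pm1}]$.*

*Proof.* We may assume that $d\ge1$. The sorted words of weight $d$ are in bijection with the partitions of $d$. So it is enough to show that the $\Phi_\nu$ span $\Lambda_d^*$ over every field $\Bbbk$, for every $v\in\Bbbk^\times$.

**Case 1: $z=0$.** Here $\kappa=1$. The graded dual of $\Lambda$, with the product dual to $F\mapsto F(x,y)$, is a polynomial algebra on generators $\eta_1,\eta_2,\dots$. With $\eta_0=1$, the product $\eta_{a_1}\cdots\eta_{a_k}$ extracts the coefficient of $x_1^{a_1}\cdots x_k^{a_k}$.

The functional $\Phi_\nu$ is the product of the functionals of its cycles. Moreover,
$$\Phi_{(k,c)}=\sum\eta_{a_1}\cdots\eta_{a_k},$$
summed over the $a\in\mathbb N^k$ with $a_1+\dots+a_i\le i\ell-c$ for all $i$, with equality for $i=k$. So $\Phi_{(k,c)}$ is $\eta_{k\ell-c}$ plus a polynomial in smaller generators. The result follows in this case.

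**Case 2: $z\ne0$.** Let $\mathcal F_n^r$ be the space of functionals $\{\Pi^{-r}h\}$ with $h\in H_n^+$, and let $\mathcal F^r=\sum_{n\ge0}\mathcal F_n^r$. Clearly $\mathcal F^r\subseteq\mathcal F^{r+1}$.

*Step 1: $\mathcal F^d=\Lambda_d^*$.* Write a partition of $d$ as $a=(a_1\le\dots\le a_d)$, allowing zero parts. On the monomial symmetric function $m_b$, the functional $\{X_1^{-a_1}\cdots X_d^{-a_d}\}$ vanishes unless $b$ dominates $a$. It equals $1$ when $b=a$. So these functionals form a basis, and they lie in $\mathcal F^d$.

*Step 2: $\mathcal F^{r+1}=\mathcal F^r$ for $r\ge1$.* For $J\subseteq\{1,\dots,n\}$, put $X_J=\prod_{j\in J}X_j$. We show by induction on $|J|$, for all $n$ at once, that
$$\{\Pi^{-r}X_J^{-1}h\}\in\mathcal F^r\qquad(h\in H_n^+).$$
This is clear when $J$ is empty. Otherwise, the relation $X_{j+1}=T_jX_jT_j$ and Lemma 3.5(a) let us lower the least element of $J$, at the cost of changing $h$. So assume that $1\in J$.

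Let $J'=\{j+1\mid j\in J,\ j>1\}$. We have $T_1X_2^{-1}=X_1^{-1}T_1^{-1}$ in $H_{n+1}$, so Lemma 3.5 gives
$$\begin{aligned}z\{\Pi^{-r}X_J^{-1}h\}&=\{T_1X_2^{-1}(\Pi')^{-r}X_{J'}^{-1}h'\}\\&=\{(X_1\Pi')^{-r}X_{J'}^{-1}\cdot X_1^{r-1}h'T_1^{-1}\}.\end{aligned}$$
This lies in $\mathcal F^r$ by induction, because $r\ge1$. Taking $J=\{1,\dots,n\}$ completes the step. In particular, $\mathcal F^\ell=\Lambda_d^*$.

*Step 3: sorted words suffice.* The algebra $H_n^+$ is spanned by the elements $X_1^ch'$ and $g'X_1^cT_1h'$, with $c\ge0$ and $g,h\in H_{n-1}^+$. Since $\Pi^{-\ell}X_1^\ell=(X_2\cdots X_n)^{-\ell}$, Lemma 3.5 gives
$$\{\Pi^{-\ell}X_1^\ell H_n^+\}\subseteq\mathcal F_{n-1}^\ell.$$
Hence $h\mapsto\{\Pi^{-\ell}h\}$ induces a trace on $H_n^+/(X_1^\ell)$ with values in $\Lambda_d^*/\mathcal F_{n-1}^\ell$.

Apply Theorem 2.7 with $p=1$ and $f=x^\ell$. By induction on $n$, the space $\mathcal F^\ell$ is spanned by the $\Phi_\nu$ with $\nu$ sorted. Only those of weight $d$ are non-zero on $\Lambda_d$. ∎

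**Theorem 3.7.** *Let $N$ be the number of sorted words of size $n$. There are words $\mu_1,\dots,\mu_N$ of size $n$, and symmetric functions $F_1,\dots,F_N$ over $\mathbb Z[v^{\pm1}]$, such that the matrix $(\langle F_i,\mu_j\rangle)$ is invertible over $\mathcal R$.*

*Proof.* Arrange each of the $N$ multisets of cycles of total length $n$ into a word $\mu_j$ such that $\mu_j^\flat$ is sorted. The words $\mu_j^\flat$ are distinct, because the number of deleted cycles can be recovered from $n$.

By Proposition 3.6, $\Lambda$ has a homogeneous basis dual to the $\Phi_\nu$. Let $F_i$ be the basis element indexed by $\mu_i^\flat$. Order the indices by $\operatorname{wt}\mu_i^\flat$. By Lemma 3.4, the matrix is triangular and its diagonal entries are powers of $-f(0)$. ∎

Note that $z$ is not inverted in Theorem 3.7.

## 4. Shifted tableaux and folded traces

This section classifies the $\zeta$-traces on $\mathcal H_n$, where $\zeta$ is a root of unity of order $m$ and $m\mid\gcd(p,n)$.

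### 4.1. Shifting tableaux

Let $\zeta\in K$. Multiplication by $\zeta$ permutes the roots of $f$, so it acts on $\ell$-partitions and standard tableaux by shifting components. Define $\sigma_\zeta:V_\lambda\to V_{\zeta\lambda}$ by $e_t\mapsto e_{\zeta t}$. Theorem 3.1 gives
$$a\,\sigma_\zeta=\zeta^{\deg a}\sigma_\zeta\,a$$
for homogeneous $a\in\mathcal H_n$. In the language of [HMR], the map $a\mapsto\zeta^{\deg a}a$ is a shift automorphism for the cellular basis of matrix units. If $\zeta\lambda=\lambda$, then
$$\chi_\lambda^\zeta(h)=\operatorname{Tr}(h\sigma_\zeta^{-1},V_\lambda)$$
is a $\zeta$-trace.

Write $f(x)=\bar f(x^m)$. A bar will indicate the **folded data**
$$\bar\ell=\ell/m,\qquad\bar p=p/m,\qquad\bar n=n/m,\qquad\bar v=v^m,\qquad\bar f.$$
These parameters are again generic. The $\ell$-partitions $\lambda$ with $\zeta\lambda=\lambda$ correspond to the $\bar\ell$-partitions $\bar\lambda$ of $\bar n$, by $\bar\lambda^{(Q^m)}=\lambda^{(Q)}$.

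If $\mu$ is a word for the folded data, let $m\mu$ be the word with cycles $(mk_i,mc_i)$. Put $[m]=(v^m-v^{-m})/z$. Halverson and Ram [HR] carried out calculations of the following kind.

**Lemma 4.1.** *If $\zeta\lambda=\lambda$ and $\mu$ is a folded word of size $\bar n$, then*
$$\chi_\lambda^\zeta(u_{m\mu})=[m]^{\bar n}z^{|I(\mu)|}\sum_{\bar t\in\operatorname{Std}(\bar\lambda)}\frac{\bar t^{\,\mu}}{\prod_{j\in I(\mu)}(1-\bar t_j/\bar t_{j+1})}.$$

*Proof.* We must sum, over all $t$, the coefficient of $e_{\zeta t}$ in $u_{m\mu}e_t$. Choose either the diagonal or the off-diagonal term of each $T_i$. The off-diagonal choices join $\{1,\dots,n\}$ into intervals. The $T_i$ act in decreasing order, so the effect on each interval is
$$(t_a,\dots,t_b)\longmapsto(t_b,t_a,\dots,t_{b-1}).$$
This is multiplication by $\zeta$ exactly when $t_{b-j}=\zeta^jt_b$ for all $j$ and $m$ divides the length of the interval.

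In a standard tableau, two entries of content $y$ are separated by an entry of content $qy$. So every interval has length exactly $m$, and the $j$th interval has contents
$$(\zeta^{m-1}y_j,\dots,\zeta y_j,y_j).$$
Such a sequence is a standard $\lambda$-tableau exactly when $\bar t=(y_1^m,\dots,y_{\bar n}^m)$ is a standard $\bar\lambda$-tableau. Every choice of $m$th roots is allowed. The intermediate tableaux are standard, since the entries exchanged lie in different components.

Each interval contributes $\prod_{i=1}^{m-1}\beta(\zeta^i)=[m]/m$. For $j\in I(\mu)$, the generator $T_{jm}$ contributes $z/(1-y_j/y_{j+1})$. A cycle of $\mu$ with colour $c$ and first index $j$ contributes $y_j^{mc}=\bar t_j^{\,c}$.

Now sum over the roots $y_{\bar n},\dots,y_1$, in this order, using
$$\sum_{y^m=\bar t_{j+1}}\frac1{1-y_j/y}=\frac m{1-\bar t_j/\bar t_{j+1}}.$$
Each of the $\bar n$ sums gives a factor of $m$, and the formula follows. ∎

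### 4.2. The module of twisted traces

Now let $R$ be any integral domain containing an element $\zeta$ of order $m$. Regard elements of $\mathcal C^*$ as functionals on $\mathcal H_n$ that vanish in non-zero degrees. If $\varphi\in\mathcal C^*$ satisfies $\varphi\theta^m=\varphi$, its **Fourier transform**
$$\hat\varphi=\sum_{j=0}^{m-1}\zeta^{-j}\varphi\theta^j$$
is a $\zeta$-trace.

Let $\varphi_m$ and $\omega_m$ be the elements $\varphi_O$ and $\omega_O$ for the class indexed by the word $((m,0),\dots,(m,0))$ and $j=0$. By Theorem 2.10, $\varphi_m\theta^m=\varphi_m$. Put $\tau_\zeta=\hat\varphi_m$.

Let $\psi:\Lambda\to\Lambda$ be the surjective algebra map that sends the complete symmetric function $h_k$ to $h_{k/m}$ if $m\mid k$, and to $0$ otherwise. Then $\psi(F)(\bar t)$ is the value of $F$ on all of the $m$th roots of the $\bar t_j$. Write $\langle\ ,\ \rangle_m$ for the pairing (3.3) of the folded data. By Lemma 3.4, it specialises to $R$.

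**Proposition 4.2.** *If $F\in\Lambda$ and $\mu$ is a folded word of size $\bar n$, then*
$$\tau_\zeta(F(X)u_{m\mu})=z^{|I(\mu)|}\langle\psi(F),\mu\rangle_m.$$

*Proof.* By specialisation from $\mathcal R[\zeta]$, it suffices to work over $K$. Put
$$\tau'=[m]^{-\bar n}\sum_{\zeta\lambda=\lambda}\bar w_{\bar\lambda}\,\chi_\lambda^\zeta.$$
The central element $F(X)$ acts on $V_\lambda$ by the scalar $\psi(F)(\bar t)$, for any $\bar t\in\operatorname{Std}(\bar\lambda)$. So Lemma 4.1 and (3.3) give the stated formula with $\tau'$ in place of $\tau_\zeta$.

Take $F=1$. By the definition of the folded symmetrising form, $\tau'(u_{m\mu})=1$ if $\mu=((1,0),\dots,(1,0))$, and $\tau'(u_{m\mu})=0$ otherwise. By Lemma 2.9, $\tau'(u_\nu)=0$ if $m\nmid g_\nu$. Thus $\tau'$ and $\tau_\zeta$ agree on all sorted words. Theorem 2.7 gives $\tau'=\tau_\zeta$. ∎

The factor in Proposition 4.2 is a power of $z$, and not a power of $v^m-v^{-m}$. This is why the next theorem includes the case $q^m=1$.

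**Theorem 4.3.** *Suppose that $z\in R^\times$. Then every $\zeta$-trace on $\mathcal H_n$ has the form $h\mapsto\tau_\zeta(F(X)h)$ for some $F\in\Lambda$. If the trace vanishes in non-zero degrees, we may take $F(X)\in\Lambda^{(p)}$.*

*Proof.* Take the quotient of $\mathcal H_n$ by the span of the elements $ab-\zeta^{\deg a}ba$, and let $M$ be this quotient modulo its torsion submodule. The $\zeta$-traces form the dual $M^*$.

By Theorem 2.7 and Lemma 2.9, $M$ is generated by the elements $u_{m\mu}$, where $\mu$ is a sorted folded word of size $\bar n$. Let $N$ be the number of these words.

Apply Theorem 3.7 to the folded data, and lift the resulting symmetric functions along $\psi$ to $F_1,\dots,F_N$. By Proposition 4.2, the $\zeta$-traces $\tau_\zeta(F_i(X)\,\cdot)$ define a surjection $M\to R^N$. Since $M$ has $N$ generators, this map is an isomorphism. So these traces form a basis of $M^*$.

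Finally, $\tau_\zeta$ vanishes in non-zero degrees. If $\tau_\zeta(F(X)\,\cdot)$ does too, we can discard the homogeneous components of $F$ whose degree is not divisible by $p$. ∎

## 5. Generators for the centre

It remains to recover the centre from its Fourier transforms without dividing by $p$.

### 5.1. Proof of the Main Theorem

We use the theorem of Rédei, de Bruijn and Schoenberg on vanishing sums of roots of unity (see [LL]). Let $\zeta\in\mathbb C$ have order $m$. The theorem says that the kernel of
$$\mathbb Z[\mathbb Z/m\mathbb Z]\longrightarrow\mathbb Z[\zeta],\qquad j\longmapsto\zeta^j,$$
is spanned by the indicator functions of the cosets of the subgroups of prime order. By flatness, this remains true after tensoring with any torsion-free ring.

*Proof of part (b).* By Corollary 2.11, we may assume that $R=\mathcal R[z^{-1}]$. Identify the centre with $\mathcal C^*$, so that $X_1^j\omega_mX_1^{-j}$ becomes $\varphi_m\theta^{-j}$. Let $Z'$ be the $\Lambda^{(p)}$-submodule generated by the elements listed in the theorem.

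We show, by induction on $m\mid\gcd(p,n)$, that $Z'$ contains every $\varphi\in\mathcal C^*$ with $\varphi\theta^m=\varphi$. This suffices because every $g_\mu$ divides $\gcd(p,n)$.

Let $\zeta$ have order $m$. The domain $R[\zeta]=R\otimes\mathbb Z[\zeta]$ has $R$-basis $\zeta^{-j}$, for $0\le j<\phi(m)$. So Theorem 4.3 gives elements $F_j\in\Lambda^{(p)}$, with coefficients in $R$, such that
$$\hat\varphi=\sum_{0\le j<\phi(m)}\zeta^{-j}\,\tau_\zeta(F_j\,\cdot).$$
The Fourier transform of $\varphi_m\theta^{-j}$ is $\zeta^{-j}\tau_\zeta$. After subtracting a $\theta^m$-invariant element of $Z'$, we may therefore assume that $\hat\varphi=0$. If $m=1$, this means that $\varphi=0$.

Let $m>1$. Using Theorem 2.10, write $\varphi=\sum_\mu\varphi^{(\mu)}$, where $\varphi^{(\mu)}$ is supported on the $\theta$-orbit of $u_\mu$. There are two possibilities.

- If $m\nmid g_\mu$, then $\varphi^{(\mu)}$ is fixed by $\theta^{\gcd(m,g_\mu)}$. So it lies in $Z'$ by induction.
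- If $m\mid g_\mu$, then $j\mapsto\varphi(\theta^ju_\mu)$ is a function on $\mathbb Z/m\mathbb Z$ satisfying $\sum_j\zeta^{-j}\varphi(\theta^ju_\mu)=0$. By the theorem quoted above, $\varphi^{(\mu)}$ is a sum of functionals each of which is fixed by $\theta^{m/r}$ for some prime $r\mid m$. These lie in $Z'$ by induction.

Hence $\varphi\in Z'$. ∎

### 5.2. Applications

Throughout this subsection, $R\neq0$ and $q-1\in R^\times$.

**Corollary 5.1.** *We have $Z(\mathcal H_{p,n})=\Lambda^{(p)}$ if and only if $\gcd(p,n)=1$.*

*Proof.* Since $\varphi_1=\tau$, we have $\omega_1=1$, which gives one direction. If $m>1$ divides $\gcd(p,n)$, then $\omega_m$ does not commute with $X_1$ by Theorem 2.10. So $\omega_m\notin\Lambda^{(p)}$. ∎

The Iwahori–Hecke algebra of type $D_n$ is the case $\ell=p=2$ and $f=x^2-1$. Its Jucys–Murphy elements are $L_i=X_1X_i$. A homogeneous polynomial of even degree takes the same value on the $L_i$ as on the $X_i$. So the Main Theorem gives the analogue of the Dipper–James conjecture in type $D$.

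**Corollary 5.2.** *Let $\Lambda^{\mathrm{ev}}$ be the span of the homogeneous symmetric polynomials of even degree in $L_1,\dots,L_n$. The centre of the Iwahori–Hecke algebra of type $D_n$ is $\Lambda^{\mathrm{ev}}$ if $n$ is odd, and is $\Lambda^{\mathrm{ev}}+\Lambda^{\mathrm{ev}}\omega_2$ if $n$ is even.*

**Example 5.3.** In type $D_2$ the algebra is commutative, with basis $1,T,T',TT'$, where $T=T_1$ and $T'=X_1T_1X_1$. Here $L_1L_2=TT'$ and
$$(TT')^2=z^2TT'+z(T+T')+1.$$
So $\Lambda^{\mathrm{ev}}$ has basis $1,\ T+T',\ TT'$. The remaining generator is $\omega_2=T$. ◊

When the roots of unity are available, the centre splits into folded pieces. For $\zeta$ of order $m$, put
$$\Omega_\zeta=\sum_{j=0}^{m-1}\zeta^jX_1^j\omega_mX_1^{-j},$$
so that $\tau_\zeta=\tau(\Omega_\zeta\,\cdot)$.

**Corollary 5.4.** *Let $R$ be a field containing a primitive $p$th root of unity. Then*
$$Z(\mathcal H_{p,n})=\bigoplus_{\zeta^{\gcd(p,n)}=1}\Lambda^{(p)}\,\Omega_\zeta.$$
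*Suppose that $\zeta$ has order $m$ and $q^m\ne1$. Then $F(X)\Omega_\zeta=0$ if and only if $\psi(F)$ vanishes on the Jucys–Murphy elements of the Ariki–Koike algebra of type $G(\ell/m,1,n/m)$ with parameters $q^m$ and $\bar f$.*

*Proof.* Conjugation by $X_1$ is diagonalisable on the centre. Its $\zeta^{-1}$-eigenspace corresponds to the $\zeta$-traces that vanish in non-zero degrees. By Theorem 4.3, this eigenspace is $\Lambda^{(p)}\Omega_\zeta$.

By Theorem 2.7, Lemma 2.9 and Proposition 4.2, $F(X)\Omega_\zeta=0$ if and only if $\langle\psi(F),\mu\rangle_m=0$ for all sorted folded words $\mu$. Now $v^m-v^{-m}\ne0$, so the second claim follows from Theorems 2.3 and 2.7 applied to the folded algebra. ∎

## Index of notation

| Symbol | Description | Section |
|---|---|---|
| $H_n$, $\mathcal H_n$, $\mathcal H_{p,n}$ | Affine, Ariki–Koike and $G(\ell,p,n)$ Hecke algebras | 2.1 |
| $\mathcal R$, $\tau$ | Generic ring and symmetrising form | 2.1 |
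| $u_\mu$, $I(\mu)$, $\operatorname{wt}\mu$ | Element, index set and weight of a word | 2.2 |
| $\mathcal C$, $\theta$, $g_\mu$ | Cocentre, conjugation by $X_1$, and orbit size | 2.3 |
| $\langle F,\mu\rangle$, $\Phi_\nu$ | Normalised pairing and its leading terms | 3.2 |
| $\sigma_\zeta$, $\chi_\lambda^\zeta$ | Shift operator and twisted character | 4.1 |
| $\omega_m$, $\tau_\zeta$, $\psi$ | Central generator, twisted trace and folding map | 4.2 |
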